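\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\1{{\bf 1}}
\def\limfdd{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\noi}{\noindent}

\title{Rectangent limits of L\'evy driven fractional random fields\\ in any dimension and under arbitrary scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the local scaling limits of rectangular increments of L\'evy driven fractional random fields on $\R^d$, $d\ge2$, when the sides of the rectangle tend to zero at arbitrary rates. The coordinates split into short, balanced and long ones. The limit is linear in the first group, fractional in the second, and has self-similarity index $0$ in the third. Critical parameter values are included and lead to logarithmic normalizations. We give necessary and sufficient conditions for the existence of a limit, both for arbitrary sequences of rectangles and for scaling by a general matrix. For Gaussian noise, and for locally $\alpha$-stable noise with $\alpha<2$, we also determine when the convergence holds in the space of continuous functions. The results extend the planar theorem of Pilipauskait\.e and Surgailis (2022) and answer questions raised there.
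\end{abstract}

\section{Introduction}

This paper concerns the increments of an infinitely divisible random field (RF) on $\R^d$ over small rectangles whose sides shrink at unrelated speeds. For a function $f$ on $\R^d$, let $\Delta_hf(u)$ be its rectangular increment over the box with opposite corners $u$ and $u+h$. We study the \emph{L\'evy driven fractional RF}
\begin{equation}\label{X}
X(t):=\int_{\R^d}\Delta_tg(-u)\,M(\d u),\qquad t\in\R^d,
\end{equation}
where $M$ is a homogeneous infinitely divisible random measure that is $\alpha$-stable at small scales, $0<\alpha\le2$. Near the origin, the kernel $g$ is close to a function $g_0$ that is homogeneous of degree $\chi$ under the dilations
\[
\delta_su:=(s^{1/q_1}u_1,\dots,s^{1/q_d}u_d),\qquad s>0,
\]
where $q_1,\dots,q_d>0$. The relevant exponents are
\begin{equation}\label{kappa}
Q_J:=\sum_{i\in J}\frac1{q_i}\quad(J\subset D:=\{1,\dots,d\}),\qquad Q:=Q_D,\qquad \kappa:=\chi+\frac Q\alpha .
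\end{equation}
The rectangular increments of a moving average with kernel $g$, taken from any base point, have the law of $X$. The \emph{rectangent limits} of such a field are therefore the limits
\begin{equation}\label{lim}
b_n^{-1}X(\lambda_{n,1}t_1,\dots,\lambda_{n,d}t_d)\limfdd V(t),\qquad \lambda_n\in\R^d_+,\quad\lambda_n\to0 .
\end{equation}

These limits were introduced by Pilipauskait\.e and Surgailis \cite{PS} as a rectangular counterpart of the tangent fields of \cite{Fal,BCI}. Their main result \cite[Thm.~1]{PS} treats $d=2$ and sides $(\lambda,\lambda^\gamma)$. In our notation it assumes
\begin{equation}\label{old}
0<\kappa<Q,\qquad\chi\ne0,\qquad\kappa\ne1/q_1,\qquad\kappa\neq1/q_2,
\end{equation}
and it finds three limits, according as $\gamma$ is below, at or above $q_1/q_2$. The last section of \cite{PS} asks for a description of the limits when $d\ge3$, for functional convergence, and for the limits under a non-diagonal scaling matrix.

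Our results are as follows. Call $\lambda_i^{q_i}$ the \emph{size} of the $i$th side. Group the sides of comparable size into blocks $J$, and lay the blocks on $[0,Q]$ in increasing order of size, as adjacent intervals of length $Q_J$. The sides to the left of the point $\kappa$ are \emph{short} (the set $S$) and those to the right are \emph{long} ($L$). If $\kappa$ is interior to the interval of a block, the sides of that block are \emph{balanced} ($B$).

\begin{itemize}
\item Theorem~\ref{main} holds for all $d\ge2$, all $0<\kappa\le Q$ and all sequences $\lambda_n\to0$. A non-trivial limit \eqref{lim} exists if and only if the partition $(S,B,L)$ and the proportions of the balanced sides stabilize. The limit is the explicit $\alpha$-stable RF \eqref{Ups}. If $B=\emptyset$, the normalization contains a logarithm. Table~\ref{tab} shows the planar case.
\item Theorem~\ref{operator} gives a necessary and sufficient condition on a matrix $\Gamma$ for $X(\lambda^\Gamma t)$ to have a non-trivial scaling limit. For $d=2$ the condition is that the eigenvalues of $\Gamma$ are real. This confirms the behavior anticipated in \cite[Sec.~7]{PS}.
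\item Theorem~\ref{func} concerns $\kappa<Q$. For $\alpha<2$, the convergence \eqref{lim} holds in $C([0,1]^d)$ if and only if $L=\emptyset$ and $\alpha(\kappa-Q_S)>Q_B$. For Gaussian $M$ the criterion is $L=\emptyset$.
\end{itemize}

\begin{table}[htbp]
\centering
\begin{tabular}{cccccc}
\hline
Parameter region&$S$&$B$&$L$&Normalization&Hurst parameters\\
\hline
$0<\kappa<1/q_1$&$\emptyset$&$\{1\}$&$\{2\}$&$\lambda_1^{q_1\kappa}$&$(q_1\kappa,\,0)$\\
$\kappa=1/q_1$&$\{1\}$&$\emptyset$&$\{2\}$&$\lambda_1\log^{1/\alpha}(\lambda_2^{q_2}/\lambda_1^{q_1})$&$(1,\,0)$\\
$1/q_1<\kappa<Q$&$\{1\}$&$\{2\}$&$\emptyset$&$\lambda_1\lambda_2^{q_2\kappa-q_2/q_1}$&$(1,\,q_2\kappa-q_2/q_1)$\\
$\kappa=Q$&$\{1,2\}$&$\emptyset$&$\emptyset$&$\lambda_1\lambda_2\log^{1/\alpha}(1/\lambda_2^{q_2})$&$(1,\,1)$\\
\hline
\end{tabular}
\caption{The case $d=2$, $\lambda_1^{q_1}=o(\lambda_2^{q_2})$. For power scalings and $\chi\ne0$, the first and third rows are due to \cite{PS}.}\label{tab}
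\end{table}

Several of these features have precedents in large-scale limit theory, where the scaling transition was identified in \cite{PuS}. Bierm\'e, Durieu and Wang \cite{BDW} obtained a three-way splitting of the coordinates, in any dimension, for Gaussian limits of a lattice model. Their degenerate directions have index $1/2$ or $1$. Linear RFs on $\Z^3$ were treated in \cite{S19}, and general paths to infinity were considered in \cite{DP}. Limits with index $0$ appeared in \cite{S20}, and logarithmic normalizations at boundary parameters in \cite{SW,S23}. At small scales, \cite{BPP} studies power variations over cubes in $\R^d$ for radial and product kernels. Our construction of the limits from independent copies follows the planar one in \cite{PS}. The main tool is a dyadic decomposition of the kernel, a standard device of harmonic analysis, which here replaces case-by-case domination arguments.

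Sec.~\ref{s2} contains the assumptions and the basic estimates, and Sec.~\ref{s3} gives examples. The limit RFs are constructed in Sec.~\ref{s4}. Theorems~\ref{main}, \ref{operator} and \ref{func} are proved in Secs.~\ref{s5}, \ref{s6} and \ref{s7}. Sec.~\ref{s8} collects further comments and open cases.

\begin{notation}
Products and quotients of vectors are coordinatewise, $\1:=(1,\dots,1)$, $\R_+:=(0,\infty)$ and $\R^d_0:=\R^d\setminus\{0\}$. For $J\subset D$ put $h^J:=\prod_{i\in J}h_i$, $h_J:=\sum_{i\in J}h_ie_i$, $\partial_J:=\prod_{i\in J}\partial_i$, and
\[
\Delta^J_hf:=\sum_{E\subset J}(-1)^{|J\setminus E|}f(\cdot+h_E),\qquad\Delta_h:=\Delta_h^D .
\]
Derivatives are weak derivatives, and relations between functions hold almost everywhere. We set $\rho(u):=\max_i|u_i|^{q_i}$, so that $\rho(\delta_su)=s\rho(u)$ and $\rho(u+v)\le C(\rho(u)\vee\rho(v))$. The letter $C$ denotes varying positive constants, and $\|\cdot\|_\alpha$ is the (quasi-)norm of $L_\alpha(\R^d)$. A RF is \emph{non-trivial} if it is not identically zero.
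\end{notation}

\section{Assumptions and preliminaries}\label{s2}

Throughout, $d\ge2$, $0<\alpha\le2$ and $0<\kappa\le Q$, and the following two assumptions are in force.

\medskip
\noi{\bf Assumption (G).} The functions $\partial_Jg_0$, $J\subset D$, are locally bounded on $\R^d_0$, and $\partial_Dg_0\not\equiv0$. For some polynomial $\pi$, possibly zero,
\begin{equation}\label{G1}
g_0(\delta_su)=s^\chi\big(g_0(u)+\pi(u)\log s\big),\qquad\pi(\delta_su)=s^\chi\pi(u),\qquad s>0 .
\end{equation}
For some $g_1\in C^\infty(\R^d)$ and all $J\subset D$,
\begin{equation}\label{G2}
\partial_J(g-g_0-g_1)(u)=o(\rho(u)^{\chi-Q_J}),\qquad u\to0 .
\end{equation}
For every $\epsilon>0$ and all sufficiently small $h$,
\begin{equation}\label{G3}
\int_{\rho(u)>\epsilon}|\Delta_hg(u)|^\alpha\d u\le C_\epsilon|h^D|^\alpha .
\end{equation}

\noi{\bf Assumption (M).} We have $\E\e^{\i\theta M(A)}=\e^{-{\rm Leb}(A)\psi(\theta)}$, where $|\psi(\theta)|\le C|\theta|^\alpha$ for all $\theta\in\R$, and $\psi(\theta)/\psi_\alpha(\theta)\to1$ as $|\theta|\to\infty$. Here $\e^{-\psi_\alpha}$ is the characteristic function of a non-degenerate strictly $\alpha$-stable law.

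\medskip
If $Q_J>\chi$, then $\partial_J\pi=0$ and $\partial_Jg_0$ is homogeneous of degree $\chi-Q_J$. We shall often use the identity
\begin{equation}\label{ftc}
\Delta^J_hf(u)=h^J\int_{[0,1]^d}\partial_Jf(u+(xh)_J)\,\d x .
\end{equation}
It shows that \eqref{G3} holds if $\alpha\ge1$ and $\partial_Dg\in L_\alpha(\{\rho>\epsilon\})$ for all $\epsilon>0$. For any $\alpha$, it suffices that $\partial_Dg$ is locally bounded on $\R^d_0$ and is $O(\rho^{-\nu})$ at infinity, with $\nu>Q/\alpha$.

\begin{remark}
Assumption (G)$_\alpha$ of \cite{PS} gives \eqref{G1}--\eqref{G2} with $\pi=g_1=0$, and \eqref{G3} is the bound that \cite{PS} deduce from their Assumption (G)$^0_\alpha$. The condition $\partial_Dg_0\not\equiv0$ serves only to make the limits non-trivial; the proof of convergence does not use it. Assumption (M)$_\alpha$ of \cite{PS} implies (M): the bound on $\psi$ follows by integration by parts in the L\'evy--Khintchine formula, and the asymptotics is \cite[Prop.~1]{PS} for indicator functions. The parameters of \cite{PS} are $p_i=q_i(Q-\chi)$ and $P=Q/(Q-\chi)$. The lines $P=1$, $P=\alpha$, $P_{\frac1\alpha,\frac{1+\alpha}\alpha}=1$ and $P_{\frac{1+\alpha}\alpha,\frac1\alpha}=1$ excluded there are $\chi=0$, $\kappa=Q$, $\kappa=1/q_1$ and $\kappa=1/q_2$, respectively.
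\end{remark}

For $f\in L_\alpha$ the integral $\int f\,\d M$ exists and $\E\exp\{\i\int f\,\d M\}=\exp\{-\int\psi(f(u))\d u\}$; see \cite{RR}. The truncation inequality for characteristic functions then gives
\begin{equation}\label{tail}
\P\Big(\Big|\int f\,\d M\Big|>x\Big)\le Cx^{-\alpha}\|f\|_\alpha^\alpha .
\end{equation}
Let $W_\alpha$ be the stable random measure with exponent $\psi_\alpha$, and put
\[
\Psi(f):=\int_{\R^d}\psi_\alpha(f(u))\,\d u .
\]
The functional $\Psi$ is invariant under translations and reflection, and additive over disjoint supports. Its real part is a positive multiple of $\|f\|^\alpha_\alpha$. It is uniformly continuous on bounded subsets of $L_\alpha$, because $|\psi_\alpha(x)-\psi_\alpha(y)|\le\eta|x|^\alpha+C_\eta|x-y|^\alpha$ for every $\eta>0$.

\begin{lemma}\label{noise}
If $(f_n)$ is bounded in $L_\alpha$ and $\int_{\rho>\epsilon}|f_n|^\alpha\to0$ for all $\epsilon>0$, then $\int\psi(f_n)-\Psi(f_n)\to0$.
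\end{lemma}

\begin{proof}
On $\{\rho>\epsilon\}$ use $|\psi(x)-\psi_\alpha(x)|\le C|x|^\alpha$. On $\{\rho\le\epsilon\}$ use $|\psi(x)-\psi_\alpha(x)|\le\eta|x|^\alpha+C_\eta$. Let $n\to\infty$, then $\epsilon\to0$, then $\eta\to0$.
\end{proof}

Fix a smooth $\varphi$ equal to $1$ on $\{\rho\le1\}$ and to $0$ on $\{\rho\ge2\}$, and let $\varphi_s:=\varphi\circ\delta_{1/s}$. Choose $s_0\in(0,1)$ so that the left side of \eqref{G2} is bounded by $C\rho^{\chi-Q_J}$ on $\{\rho\le4s_0\}$. Define
\[
G_s:=(g-g_1-\pi\log s)\varphi_s\quad(s\le s_0),\qquad G^0_s:=(g_0-\pi\log s)\varphi_s\quad(s>0).
\]
By \eqref{G1},
\begin{equation}\label{resc}
r^{-\chi}G_{rs}\circ\delta_r=G_s^0+R_r\varphi_s,\qquad R_r:=r^{-\chi}(g-g_0-g_1)\circ\delta_r .
\end{equation}
By \eqref{G2}, all $\partial_JR_r$ tend to $0$ as $r\to0$, uniformly on compact subsets of $\R^d_0$.

Call $w$ an \emph{$s$-atom} if it vanishes outside $\{\rho\le2s\}$ and $|\partial_Jw|\le Cs^{\chi-Q_J}$ for all $J\subset D$. For $s/2\le s'\le s$ we have
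\[
s^{-\chi}(G_s-G_{s'})\circ\delta_s=(g_0+R_s)(\varphi-\varphi_{s'/s})-\pi\varphi_{s'/s}\log(s/s').
\]
Hence $G_s-G_{s'}$, and likewise $G^0_s-G^0_{s'}$, is an $s$-atom, with a constant independent of $s$ and $s'$.

\begin{lemma}\label{dyadic}
If $w$ is an $s$-atom and $J\subset K\subset D\setminus J'$, then for all $h\in\R^d$,
\begin{equation}\label{atom}
\|\Delta^K_h\partial_{J'}w\|_\alpha\le C|h^J|s^{\kappa-Q_J-Q_{J'}} .
\end{equation}
Moreover, for $J\subset K\subset D$, $s\le s_0$ and small $h$,
\begin{align}
\|\Delta^K_hG_s\|_\alpha&\le C|h^J|s^{\kappa-Q_J}&&\text{if }Q_J<\kappa,\label{low}\\
\|\Delta^K_h(G_{s_0}-G_s)\|_\alpha&\le C|h^J|s^{\kappa-Q_J}&&\text{if }Q_J>\kappa,\label{high}\\
\|\Delta_h(g-G_{s_0})\|_\alpha&\le C|h^D|.\label{far}
\end{align}
\end{lemma}

\begin{proof}
The right side of \eqref{atom} is smallest for $J=\{i\in K:|h_i|\le s^{1/q_i}\}$, so consider this $J$. By \eqref{ftc}, $|\Delta_h^J\partial_{J'}w|\le C|h^J|s^{\chi-Q_J-Q_{J'}}$, and this function is supported by a set of measure at most $Cs^Q$. Applying $\Delta_h^{K\setminus J}$ gives a signed sum of at most $2^d$ translates. This proves \eqref{atom}.

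On $\R^d_0$ we have $G_s=\sum_{l\ge0}(G_{2^{-l}s}-G_{2^{-l-1}s})$. Similarly, $G_{s_0}-G_s$ is a sum of atoms at the scales $2^{-l}s_0\ge s$. Since $\|\cdot\|_\alpha^{\alpha\wedge1}$ is countably subadditive, \eqref{low} and \eqref{high} follow from \eqref{atom} by summing geometric series.

Finally, $g-G_{s_0}$ has a bounded derivative $\partial_D$ on $\{\rho<4s_0\}$ and equals $g$ on $\{\rho>2s_0\}$. So \eqref{far} follows from \eqref{ftc} on $\{\rho\le3s_0\}$ and from \eqref{G3} on $\{\rho>3s_0\}$.
\end{proof}

By \eqref{low} with $J=\emptyset$ and \eqref{far}, $\Delta_hg\in L_\alpha$ for small $h$, and by additivity for all $h$. Thus \eqref{X} is well defined.

Below we use the following fact without further comment. Translations are continuous in $L_1$, and for uniformly bounded functions on a set of finite measure, $L_1$-convergence implies $L_\alpha$-convergence. The next lemma is needed when $B=\emptyset$.

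\begin{lemma}\label{annulus}
Let $k$ be locally bounded on $\R^d_0$, with $k\circ\delta_s=s^{-Q/\alpha}k$. Let $0<s_n<s_n'\le1$ with $s_n'/s_n\to\infty$, and let $\mu_n$ be probability measures on $\{\rho\le Cs_n\}$. Suppose that
\[
|k_n|\le C(\rho\vee s_n)^{-Q/\alpha}I(\rho\le2s_n'),\qquad|k_n-k|\le\eta(\rho)\rho^{-Q/\alpha}\ \text{ on }\{2s_n<\rho<s_n'\},
\]
where $\eta(0+)=0$. Then
\[
\Big\|\int k_n(\cdot+v)\mu_n(\d v)-kI(s_n<\rho<s_n')\Big\|_\alpha^\alpha=o\big(\log(s_n'/s_n)\big).
\]
\end{lemma}

\begin{proof}
The function inside the norm is bounded by $C(\rho\vee s_n)^{-Q/\alpha}I(\rho\le Cs_n')$. Hence $\{\rho\le s_n\}$ and each dyadic shell $\{s<\rho\le2s\}$ contribute at most $C$. If $Ns_n\le s\le s_n'/N$ with $N$ large, the substitution $u\to\delta_su$ bounds the contribution of the shell by
\[
C\int_{1<\rho(u)\le2}\Big|\int k(u+\delta_{1/s}v)\mu_n(\d v)-k(u)\Big|^\alpha\d u+C\sup_{x\le C/N}\eta(x)^\alpha .
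\]
Here $\rho(\delta_{1/s}v)\le C/N$, so this is at most some $\epsilon_N$ that is independent of $n,s$ and tends to $0$ as $N\to\infty$. The total is at most $C\log N+C\epsilon_N\log(s_n'/s_n)$.
\end{proof}

\section{Examples}\label{s3}

\noi{\bf 3.1 Fractional L\'evy RF.} Let $q_i=1$ and $0<\kappa=\chi+d/\alpha<d$. Take $g=g_0=\|u\|^\chi$, multiplied by $\log\|u\|$ if $\chi\in\{0,2,4,\dots\}$, where $\|\cdot\|$ is the Euclidean norm. Then $\partial_Dg_0$ is a non-zero multiple of $u^D\|u\|^{\chi-2d}$, and (G) holds. Logarithmic normalizations can occur exactly when $\kappa$ is an integer.

\medskip
\noi{\bf 3.2 Mat\'ern RF.} Let $g(u)=\|u\|^{\chi/2}K_{\chi/2}(\|u\|)$ and $0<\kappa\le d$. The series for the Bessel function $K_\nu$ \cite[Sec.~9.6]{AS} give \eqref{G2} with a non-zero multiple of the preceding $g_0$, and exponential decay gives \eqref{G3}.

For $d=\alpha=2$ and $\chi=0$ this is Whittle's field, the stationary solution of the Helmholtz equation driven by $M$. It violates the last three conditions in \eqref{old} simultaneously. By Theorem~\ref{main}, if $\lambda_1=o(\lambda_2)$, its rectangular increments divided by $\lambda_1\log^{1/2}(\lambda_2/\lambda_1)$ converge to a multiple of the fractional Brownian sheet with indices $(1,0)$.

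\medskip
\noi{\bf 3.3 Fractional heat operator RF.} Let $q=(1,2,\dots,2)$, $g_0(u)=u_1^\chi\exp\{-\sum_{i\ge2}u_i^2/u_1\}I(u_1>0)$ and $g(u)=\e^{-u_1}g_0(u)$. The function $g_0$ is homogeneous and smooth on $\R^d_0$, and $g$ and its derivatives decay exponentially. So (G) holds for all $0<\kappa\le(d+1)/2$.

\section{A class of $\alpha$-stable RFs with short, balanced and long directions}\label{s4}

Call a partition $D=S\cup B\cup L$ \emph{admissible} if either $Q_S<\kappa<Q_{S\cup B}$, or $B=\emptyset$ and $Q_S=\kappa$. For $y\in\R^B$ put
\begin{align*}
F_y&:=\Delta^B_y\partial_Sg_0,\qquad H:=\frac{\kappa-Q_S}{Q_B}\in(0,1)&&\text{if }B\ne\emptyset,\\
F_y=F&:=(\partial_Sg_0)\,I(1<\rho<\e)&&\text{if }B=\emptyset .
\end{align*}

\begin{proposition}\label{kernel}
We have $F_y\in L_\alpha$, and $F_y\neq0$ if $y^B\ne0$. If $B\ne\emptyset$, then
\begin{equation}\label{Fbd}
\|F_y\|_\alpha\le C|y^B|^H,\qquad F_y=\lim_{N\to\infty}\Delta_y^B\partial_S(G^0_N-G^0_{1/N})\quad\text{in }L_\alpha,
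\end{equation}
where $N$ runs over powers of $2$.
\end{proposition}

\begin{proof}
If $B=\emptyset$, then $\partial_Sg_0$ is locally bounded and homogeneous, and it is non-zero since $\partial_Dg_0\not\equiv0$.

Let $B\ne\emptyset$. By \eqref{atom} with $J=\emptyset$ and with $J=B$,
\[
\|\Delta^B_y\partial_S(G^0_s-G^0_{s/2})\|_\alpha\le Cs^{\kappa-Q_S}\min(1,|y^B|s^{-Q_B}).
\]
Summing over $s\in2^\Z$ shows that the limit in \eqref{Fbd} exists and satisfies the stated bound. On any compact subset of $\R^d_0$ we eventually have $G^0_N-G^0_{1/N}=g_0-\pi\log N$. Moreover $\Delta^B_y\partial_S\pi=0$, because $Q_{S\cup B}>\chi$. So the limit is $F_y$.

Suppose that $F_y=0$ and $y^B\neq0$. Applying $\partial_{D\setminus S}$ off a finite set gives $\Delta^B_y\partial_Dg_0=0$. The function $\partial_Dg_0$ has degree $\chi-Q<0$, so it and its differences vanish at infinity. A periodic function vanishing at infinity is zero. Removing the differences one at a time yields $\partial_Dg_0=0$, a contradiction.
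\end{proof}

Let $Y(y):=\int F_y(-u)W_\alpha(\d u)$, $y\in\R^B$; this is a single random variable when $B=\emptyset$. Let $Y^{[v]}$, $v\in\R^L$, be independent copies of $Y$. Define
\begin{equation}\label{Ups}
\Upsilon_{S,B}(t):=t^S\sum_{E\subset L}(-1)^{|L\setminus E|}\,Y^{[t_E]}(t_B),\qquad t\in\R^d .
\end{equation}
Thus each corner of the long face of the box carries its own copy of $Y$.

If $|B|\le1$, a change of variables shows that $\Upsilon_{S,B}$ is multi self-similar, with index $1$ on $S$, $H$ on $B$ and $0$ on $L$. If moreover $\alpha=2$, it is a multiple of the fractional Brownian sheet on $\R^d_+$ with these indices, index $0$ being understood as in \cite{S20}. For $d=2$ and $B\ne\emptyset$, \eqref{Ups} reproduces the five limit RFs of \cite{PS}.

For a strictly $\alpha$-stable variable $\xi$ put $\sigma(\xi):=(-\log|\E\e^{\i\xi}|)^{1/\alpha}$. For $t\in\R^d_+$,
\begin{equation}\label{sigma}
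\sigma_{S,B}(t):=\sigma(\Upsilon_{S,B}(t))={\rm const}\cdot t^S\|F_{t_B}\|_\alpha>0 .
\end{equation}
This is linear in $t_i$ for $i\in S$ and constant in $t_i$ for $i\in L$. For $i\in B$ it is neither, even along rational $t_i$, since by \eqref{Fbd} it is at most $Ct_i^H$ for all $t_i>0$.

\section{Rectangent limits of L\'evy driven fractional RF}\label{s5}

\begin{definition}
A sequence $\lambda_n\to0$ in $\R^d_+$ is \emph{regular} if all ratios of the sizes $r_{n,i}:=\lambda_{n,i}^{q_i}$ converge in $[0,\infty]$. For such a sequence let $J_i^-:=\{j:r_{n,j}/r_{n,i}\to0\}$ and $J_i:=\{j:r_{n,j}/r_{n,i}\not\to\infty\}$, and put
\[
S:=\{i:Q_{J_i}\le\kappa\},\qquad L:=\{i:Q_{J_i^-}\ge\kappa\},\qquad B:=D\setminus(S\cup L).
\]
\end{definition}

Every sequence has a regular subsequence. The partition $(S,B,L)$ is the one described in the Introduction, and it is admissible. Define the normalization $b_n$ as follows:
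\begin{align}
B\ne\emptyset:&\quad r_n:=(\lambda_n^B)^{1/Q_B},&&b_n:=\lambda_n^S(\lambda_n^B)^H=\lambda_n^Sr_n^{\kappa-Q_S};\label{b1}\\
B=\emptyset:&\quad r_n^-:=\max_{i\in S}r_{n,i},\quad r_n^+:=\min_{i\in L}r_{n,i},\quad\ell_n:=\log\frac{r_n^+}{r_n^-},&&b_n:=\lambda_n^S\ell_n^{1/\alpha}.\label{b2}
\end{align}
Here $r_n^+:=1$ if $L=\emptyset$. In \eqref{b2} we have $\ell_n\to\infty$, and in both cases $\lambda_n^D=o(b_n)$. Put $c_i:=\lim\lambda_{n,i}r_n^{-1/q_i}\in\R_+$ for $i\in B$, and $c_i:=1$ otherwise, so that $c^B=1$. We call $(S,B,c)$ the \emph{type} of the sequence.

\begin{theorem}\label{main}
Let $d\ge2$ and $0<\kappa\le Q$, and assume {\rm(G)} and {\rm(M)}.
\begin{itemize}
\item[(i)] If $(\lambda_n)$ is regular of type $(S,B,c)$, then
\[
b_n^{-1}X(\lambda_nt)\limfdd\Upsilon_{S,B}(ct),\qquad t\in\R^d .
\]
\item[(ii)] Let $\lambda_n\to0$ be any sequence in $\R^d_+$. Then $X(\lambda_nt)$ has a non-trivial limit under some positive normalization if and only if all regular subsequences have the same type $(S,B,c)$. In that case the limit is a positive multiple of $\Upsilon_{S,B}(c\,\cdot)$.
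\item[(iii)] Every admissible partition occurs, with every $c\in\R^d_+$ such that $c^B=1$ and $c_i=1$ off $B$. No two of the resulting limits agree in law up to a constant factor.
\end{itemize}
\end{theorem}

We first prove a more general statement, in which the corners of the boxes need not lie on a common rescaled grid. It will be used again in Sec.~\ref{s6}.

Let $(\lambda_n)$ be regular of type $(S,B,c)$. For $j=1,\dots,m$ let $\theta_j\in\R$, and let $h_{j,n}\in\R^d$ satisfy $h_{j,n}/\lambda_n\to x_j\in\R^d$. Put
\[
f_n:=b_n^{-1}\sum_{j=1}^m\theta_j\Delta_{h_{j,n}}g .
\]
Label the corners of the long faces by the pairs $p=(j,E)$, $E\subset L$, and set
\[
v_{p,n}:=(h_{j,n})_E,\qquad a_p:=(-1)^{|L\setminus E|}\theta_jx_j^S,\qquad F_p:=F_{(cx_j)_B}.
\]

\begin{proposition}\label{master}
In each of the following cases, $\Psi(f_n)\to\Phi$ and $\E\exp\{\i b_n^{-1}\sum_j\theta_jX(h_{j,n})\}\to\e^{-\Phi}$.

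{\rm(i)} $B\ne\emptyset$, and each sequence $\delta_{1/r_n}(v_{p,n}-v_{p',n})$ converges or tends to infinity. Let $\mathcal P$ be the partition of the labels into classes with convergent differences. Let $z_p$ be the limit of this sequence when $p'$ is a fixed representative of the class of $p$. Then
\[
\Phi=\sum_{A\in\mathcal P}\Psi\Big(\sum_{p\in A}a_pF_p(\cdot+z_p)\Big).
\]

{\rm(ii)} $B=\emptyset$, and the limits
\[
\beta(p,p'):=\lim_n\min\big\{1,\ \ell_n^{-1}\log^+\big(\rho(v_{p,n}-v_{p',n})/r_n^-\big)\big\}
\]
exist. For $0<\tau<1$ let $\mathcal P_\tau$ be the partition into classes of the relation $\beta<\tau$. Then
\[
\Phi=\int_0^1\sum_{A\in\mathcal P_\tau}\Psi\Big(F\sum_{p\in A}a_p\Big)\d\tau .
\]
\end{proposition}

The relation $\beta<\tau$ is an equivalence because $\rho(u+v)\le C(\rho(u)\vee\rho(v))$. By compactness, the hypotheses of the proposition always hold along a subsequence.

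\begin{proof}
It suffices to show that $\Psi(f_n)\to\Phi$. Indeed, $(f_n)$ is then bounded in $L_\alpha$, and Lemma~\ref{noise} applies by \eqref{G3} and $\lambda_n^D=o(b_n)$. By \eqref{far} we may replace $g$ by $G_{s_0}$. When estimating a single term we drop $j$ and $n$, so that $h/\lambda\to x$.

\medskip
\noi\underline{Case $B\ne\emptyset$.} Put $K:=S\cup B$ and $Uf:=r^{Q/\alpha}f\circ\delta_r$. The map $U$ preserves $\|\cdot\|_\alpha$ and $\Psi$. We claim that
\begin{equation}\label{claim}
b^{-1}U\Delta^K_hG_{s_0}\to x^SF_{(cx)_B}\quad\text{in }L_\alpha .
\end{equation}
Fix $N$, a power of $2$. By \eqref{low} with $J=S$ and \eqref{high} with $J=K$,
\[
\|\Delta^K_hG_{r/N}\|_\alpha\le CbN^{-(\kappa-Q_S)},\qquad\|\Delta^K_h(G_{s_0}-G_{Nr})\|_\alpha\le CbN^{-(Q_K-\kappa)} .
\]
For the remaining part put $h':=\delta_{1/r}h$ and $\lambda':=\delta_{1/r}\lambda$. By \eqref{resc},
\[
b^{-1}U\Delta^K_h(G_{Nr}-G_{r/N})=\frac{\Delta^B_{h'}\Delta^S_{h'}w}{(\lambda')^S},\qquad w:=G^0_N-G^0_{1/N}+R_r(\varphi_N-\varphi_{1/N}).
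\]
The functions $w$ are supported by a fixed compact set, and $\partial_Sw$ converges uniformly to the bounded function $\partial_S(G_N^0-G^0_{1/N})$. Also $h'_S\to0$, $(h')^S/(\lambda')^S\to x^S$ and $h'_B\to(cx)_B$. By \eqref{ftc}, the last expression converges in $L_\alpha$ to $x^S\Delta^B_{cx}\partial_S(G^0_N-G^0_{1/N})$. Letting $N\to\infty$ and using \eqref{Fbd} proves \eqref{claim}.

Since $\Delta_h=\Delta^L_h\Delta^K_h$, it follows that
\[
\Big\|Uf_n-\sum_pa_pF_p(\cdot+\delta_{1/r_n}v_{p,n})\Big\|_\alpha\to0 .
\]
Approximate each $F_p$ in $L_\alpha$ by a compactly supported function. Terms from different classes of $\mathcal P$ then have disjoint supports for large $n$, and the relative shifts within a class converge. Hence $\Psi(f_n)\to\Phi$.

\medskip
\noi\underline{Case $B=\emptyset$.} If $L=\emptyset$, replace $r^+=1$ by $s_0$; this changes $\ell$ by a constant. Let $i_-\in S$ have size $r^-$, and, if $L\ne\emptyset$, let $i_+\in L$ have size $r^+$. By \eqref{low} with $J=S\setminus\{i_-\}$ and \eqref{high} with $J=S\cup\{i_+\}$,
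\[
\|\Delta_hG_{r^-}\|_\alpha+\|\Delta_h(G_{s_0}-G_{r^+})\|_\alpha\le C\lambda^S=o(b).
\]
It remains to consider $w:=G_{r^+}-G_{r^-}$. The function $k:=\partial_Sg_0$ has degree $\chi-\kappa=-Q/\alpha$. Since $w$ is a sum of atoms at the scales $2^{-l}r^+\ge r^-$,
\[
|\partial_Sw|\le C(\rho\vee r^-)^{-Q/\alpha}I(\rho\le2r^+).
\]
On $\{2r^-<\rho<r^+\}$ we have $\partial_Sw=\partial_S(g-g_1)=k+o(\rho^{-Q/\alpha})$. So \eqref{ftc} and Lemma~\ref{annulus} give $\|\Delta^S_hw-h^SkI(r^-<\rho<r^+)\|_\alpha=o(b)$.

Write $s_n(\tau):=r_n^-\e^{\tau\ell_n}$ and $k_n^{\tau,\tau'}:=\ell_n^{-1/\alpha}kI(s_n(\tau)<\rho<s_n(\tau'))$. We have shown that
\begin{equation}\label{crit}
\Big\|f_n-\sum_pa_pk_n^{0,1}(\cdot+v_{p,n})\Big\|_\alpha\to0 .
\end{equation}
By homogeneity,
\begin{equation}\label{shell}
\Psi(ak_n^{\tau,\tau'})=(\tau'-\tau)\Psi(aF),\qquad a\in\R .
\end{equation}
Let $0=\tau_0<\dots<\tau_I=1$ include all values of $\beta$. Then $\mathcal P_\tau$ is equal to a fixed partition $\mathcal P^l$ on $(\tau_{l-1},\tau_l)$. Fix a small $\epsilon>0$, and replace $k_n^{0,1}$ in \eqref{crit} by $\sum_lk_{n,l}$, where $k_{n,l}:=k_n^{\tau_{l-1}+\epsilon,\tau_l-\epsilon}$. By \eqref{shell}, the error is $O(\epsilon^{1/\alpha})$ in $L_\alpha$.

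If $p$ and $p'$ lie in one class of $\mathcal P^l$, then $\rho(v_{p,n}-v_{p',n})\le s_n(\tau_{l-1}+o(1))$. By Lemma~\ref{annulus}, $\|k_{n,l}(\cdot+v_{p,n})-k_{n,l}(\cdot+v_{p',n})\|_\alpha\to0$. Choosing a representative $p(A)$ of each class, we may therefore replace $f_n$ by
\[
\sum_l\sum_{A\in\mathcal P^l}\Big(\sum_{p\in A}a_p\Big)k_{n,l}(\cdot+v_{p(A),n}).
\]

The annuli supporting these terms are disjoint for large $n$. To see this, take $(l,A)\ne(l',A')$ with $l\le l'$. If $A\subset A'$, then $l<l'$. The first annulus then lies within $\rho$-distance $s_n(\tau_{l'-1}+o(1))$ of the center of the second, and so inside its hole. If $A\not\subset A'$, the centers are at $\rho$-distance at least $s_n(\tau_{l'}-o(1))$, which is of larger order than both outer radii.

By \eqref{shell}, the value of $\Psi$ on the last sum is $\Phi+O(\epsilon)$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
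(i) Apply Proposition~\ref{master} with $h_{j,n}=\lambda_nt_j$. Two corners coincide if $(t_j)_E=(t_{j'})_{E'}$. Otherwise their $\rho$-distance is at least $C^{-1}\min_{i\in L}r_{n,i}$. So they lie in different classes of $\mathcal P$, respectively of every $\mathcal P_\tau$. Hence $\e^{-\Phi}=\E\exp\{\i\sum_j\theta_j\Upsilon_{S,B}(ct_j)\}$.

\smallskip
(iii) To realize a given type, take $\lambda_n=c\bar\lambda_n$, where $\bar\lambda_{n,i}^{q_i}$ equals $n^{-3}$, $n^{-2}$, $n^{-1}$ on $S$, $B$, $L$, respectively.

By the observation after \eqref{sigma}, the limit determines $S$ and $B$. Suppose that two vectors $c\ne\tilde c$ give proportional limits, and put $\eta:=c/\tilde c$ and $\sigma:=\sigma_{S,B}$. Then $\sigma(\eta t)/\sigma(t)$ is constant on $\R^d_+$. Taking real parts in Proposition~\ref{master}, we get for each $k\ge1$ and $t\in\R^d_+$
\[
\lim_{n\to\infty}\frac{\|\Delta_{\bar\lambda_n\eta^kt}\,g\|_\alpha}{\|\Delta_{\bar\lambda_n\eta^k}\,g\|_\alpha}=\frac{\sigma(\eta^kt)}{\sigma(\eta^k)}=\frac{\sigma(t)}{\sigma(\1)} .
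\]
Choose $n_k\to\infty$ so fast that $\lambda_k':=\bar\lambda_{n_k}\eta^k\to0$ and $\|\Delta_{\lambda'_kt}g\|_\alpha/\|\Delta_{\lambda'_k}g\|_\alpha\to\sigma(t)/\sigma(\1)$ for all rational $t\in\R^d_+$. Let $(S',B',c')$ be the type of a regular subsequence of $(\lambda_k')$. Then
\[
\sigma(t)/\sigma(\1)=\sigma_{S',B'}(c't)/\sigma_{S',B'}(c')\qquad\text{for rational }t .
\]
Since $\eta^B=1$ and $\eta\ne\1$, the numbers $\eta_i^{q_i}$, $i\in B$, are not all equal. So the sides of $\lambda'_k$ indexed by $B$ do not all have comparable sizes, and some $i\in B$ lies outside $B'$. Thus $\sigma$ is linear or constant in $t_i$ along rationals, which is impossible.

\smallskip
(ii) If all regular subsequences have one type, define $b_n$ by \eqref{b1} or \eqref{b2} for that type. Convergence then follows from (i) by the subsequence principle.

Conversely, suppose that $\tilde b_n^{-1}X(\lambda_nt)\limfdd V(t)$ with $V$ non-trivial. Along a regular subsequence, a limit point $\infty$ of $\tilde b_n/b_n$ would force $V\equiv0$. A limit point $0$ would contradict tightness at $t=\1$, by \eqref{sigma}. So $V$ is a positive multiple of the limit in (i). By (iii), $V$ determines the type.
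\end{proof}

\section{Rectangent limits under operator scaling}\label{s6}

Let $\Gamma$ be a real $d\times d$ matrix whose eigenvalues have positive real parts, and let $\lambda^\Gamma:=\e^{\Gamma\log\lambda}$. In this section $\lambda\downarrow0$ is a scalar.

A \emph{gauge} is a function $\lambda^\gamma|\log\lambda|^m$ with $\gamma>0$ and $m\in\{0,1,\dots\}$. Gauges are totally ordered by their size near $0$. By the Jordan decomposition,
\begin{equation}\label{jordan}
(\lambda^\Gamma t)_i=\sum_\mu\mu(\lambda)\,T_{i,\mu}(t,\log\lambda),
\end{equation}
a finite sum over gauges. Each $T_{i,\mu}$ is linear in $t$ and a real trigonometric polynomial, with arbitrary frequencies, in the second variable. Write $\R^d=E_r\oplus E_c$, where $E_r$ and $E_c$ are the invariant subspaces of the real and of the non-real eigenvalues. Then $T_{i,\mu}(t,\cdot)$ is constant for $t\in E_r$ and has mean zero for $t\in E_c$.

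Let $\Lambda_i$ be the largest gauge with $T_{i,\mu}\not\equiv0$. Let $\Lambda_i'$ be the largest gauge with $T_{i,\mu}\not\equiv0$ on $E_c\times\R$, or $0$ if there is none. Decomposing the $i$th row of $\lambda^\Gamma$ along generalized eigenspaces shows that its norm is of exact order $\Lambda_i$.

The family $\Lambda(\lambda):=(\Lambda_1,\dots,\Lambda_d)$ is regular as $\lambda\downarrow0$, with some type $(S,B,\1)$. Let $b$, $r$, $r^\pm$ and $\ell$ be given by \eqref{b1}--\eqref{b2} for this family. Call $\mu$ \emph{negligible in row $i$} if
\[
\begin{cases}
\mu=o(\Lambda_i),&i\in S\cup B,\\
\mu=o(r^{1/q_i}),&i\in L,\ B\ne\emptyset,\\
\log^+(\mu^{q_i}/r^-)=o(\ell),&i\in L,\ B=\emptyset .
\end{cases}
\]
In every case negligibility passes to smaller gauges and implies $\mu=o(\Lambda_i)$.

\begin{theorem}\label{operator}
Under the assumptions of Theorem~\ref{main}, the RF $\{X(\lambda^\Gamma t),\,t\in\R^d\}$ has a non-trivial limit as $\lambda\downarrow0$, under some positive normalization, if and only if $\Lambda_i'$ is negligible in row $i$ for every $i$. In that case one can normalize by $b$. The limit is then described by Proposition~\ref{master}, and it is non-degenerate for $t$ outside a finite union of hyperplanes.
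\end{theorem}

\begin{proof}
\underline{Sufficiency.} Since $\Lambda_i'=o(\Lambda_i)$, we have $(\lambda^\Gamma t)_i/\Lambda_i\to x_i(t)$, where $x_i$ is a non-zero linear form. Apply Proposition~\ref{master} to $h_j=\lambda^\Gamma t_j$.

For $i\in L$, the $i$th coordinate of a difference of two corners is $(\lambda^\Gamma z)_i$ for some fixed $z$. By \eqref{jordan} and the hypothesis, it is either dominated by a negligible gauge or asymptotic to a non-zero multiple of a gauge. If $B\ne\emptyset$, it follows that $(\lambda^\Gamma z)_i/r^{1/q_i}$ converges in $[-\infty,\infty]$. If $B=\emptyset$, it follows that $\ell^{-1}\log^+(|(\lambda^\Gamma z)_i|^{q_i}/r^-)$ converges in $[0,\infty]$, because $\ell$ and the logarithms of gauges are linear combinations of $\log\lambda$ and $\log|\log\lambda|$.

So the hypotheses of Proposition~\ref{master} hold as $\lambda\downarrow0$, and $\Phi$ is continuous in $(\theta_j)$. If $x(t)^D\ne0$, the $2^{|L|}$ corners belonging to $t$ lie in different classes. The limit at $t$ is then non-degenerate by Proposition~\ref{kernel}.

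\medskip
\noi\underline{Necessity.} Suppose that $\tilde b^{-1}X(\lambda^\Gamma t)\limfdd V(t)$ with $V$ non-trivial. Every sequence $\lambda_n\downarrow0$ has a subsequence along which the rows of $\lambda^\Gamma$, divided by the $\Lambda_i$, converge to non-zero linear forms $x_i$. By Proposition~\ref{master}, $b^{-1}X(\lambda^\Gamma t)$ is then tight for every $t$, and its limit points are non-degenerate if $x(t)^D\ne0$. As in the proof of Theorem~\ref{main}(ii), the limit points of $\tilde b/b$ lie in $\R_+$. Thus $V(t)$ is non-degenerate off finitely many hyperplanes. Moreover, up to a common factor, the laws of $V$ can be computed from Proposition~\ref{master} along a subsequence of any given sequence.

Suppose that $\Lambda'_i$ is not negligible in row $i$. Choose $z\in E_c$ with $T_{i,\Lambda_i'}(z,\cdot)\not\equiv0$. This function is almost periodic with mean zero. So for some $\epsilon>0$ it takes values above $\epsilon$ and below $-\epsilon$ at arbitrarily large negative arguments. Hence $(\lambda^\Gamma z)_i=0$ along a sequence $\lambda_n'\downarrow0$.

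If $\Lambda_i'=\Lambda_i$, the same argument applies to every $t$ near $z$, with a sequence depending on $t$. Since $X$ vanishes on the coordinate hyperplanes, $V=0$ on an open set, a contradiction. We may therefore assume that $\Lambda_j'=o(\Lambda_j)$ for all $j$, and so $i\in L$. The forms $x_j$ then do not depend on the sequence, and $x(z)=0$.

For $j\in L$, either $(\lambda^\Gamma z)_j\equiv0$, and we put $\mu_j:=0$, or $(\lambda^\Gamma z)_j=\mu_j(T_j(\log\lambda)+o(1))$ with a gauge $\mu_j$ and a trigonometric polynomial $T_j\not\equiv0$. The product of these $T_j$ is a non-zero almost periodic function. So there is a sequence $\lambda_n''\downarrow0$ along which $|(\lambda^\Gamma z)_j|\asymp\mu_j$ for all $j\in L$. Note that $\mu_i=\Lambda'_i$.

Fix $t$ with $x(t)^D\ne0$, and consider
\[
R_N:=\frac{\sigma(V(t+Nz)-V(t))^\alpha}{\sigma(V(t))^\alpha},\qquad N\ge1 .
\]
We compute $R_N$ along subsequences of $(\lambda_n')$ and of $(\lambda_n'')$. Since $x(t+Nz)=x(t)$, only corners with the same set $E$ can share a class.

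Let $B\ne\emptyset$. Put $\zeta_j:=\lim(\lambda^\Gamma z)_j/r^{1/q_j}\in[-\infty,\infty]$ and $F:=F_{x(t)_B}$. Then
\[
R_N=2^{-|L|}\sum_{E\subset L}\frac{\|F(\cdot+N\zeta_E)-F\|^\alpha_\alpha}{\|F\|_\alpha^\alpha}\ \xrightarrow[N\to\infty]{}\ 2^{1-|L|}\,\#\{E\subset L:\zeta_E\ne0\},
\]
where a term with an infinite shift equals $2$. Along $(\lambda_n'')$, the set $\{j:\zeta_j\ne0\}$ consists of all $j$ with non-negligible $\mu_j$, and it contains $i$. Along $(\lambda_n')$ it is a subset of this set and omits $i$. The two values of $\lim R_N$ differ, a contradiction.

Let $B=\emptyset$. Put $\beta_j:=\lim\min\{1,\ell^{-1}\log^+(|(\lambda^\Gamma z)_j|^{q_j}/r^-)\}$. Then
\[
R_1=2^{1-|L|}\sum_{\emptyset\ne E\subset L}\max_{j\in E}\beta_j .
\]
Each $\beta_j$ computed along $(\lambda_n')$ is at most its value along $(\lambda_n'')$. Also $\beta_i$ is zero along the first sequence and positive along the second. This is again a contradiction.
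\end{proof}

\begin{corollary}
A non-trivial limit exists whenever all eigenvalues of $\Gamma$ are real. For $d=2$ this condition is also necessary, whether the index set is $\R^2$ or $\R^2_+$.
\end{corollary}

\begin{proof}
In the first case $E_c=\{0\}$, so all $\Lambda'_i=0$. If $d=2$ and the eigenvalues are not real, then for every $t$ the point $\lambda^\Gamma t$ lies on an axis for arbitrarily small $\lambda$. So any limit vanishes identically.
\end{proof}

\begin{remark}
A scaling transition can occur even when the asymptotic shape of the boxes does not change. Let $d=2$, $q_1>q_2$, $\kappa<1/q_1$, and $\lambda^\Gamma t=(\lambda t_1,\lambda t_1+\lambda^\gamma(t_2-t_1))$ with $\gamma>1$. For $t\in\R^2_+$ all boxes are asymptotically squares, and $B=\{1\}$, $L=\{2\}$. By Proposition~\ref{master}, the limit is $Y^{[t]}(t_1)-Y^{[0]}(t_1)$ for $\gamma<q_1/q_2$ and $Y^{[t_1]}(t_1)-Y^{[0]}(t_1)$ for $\gamma>q_1/q_2$. Here different superscripts denote independent copies of $Y$.
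\end{remark}

\section{Functional convergence}\label{s7}

Let $\kappa<Q$, let $(\lambda_n)$ be regular of type $(S,B,c)$, and put $Z_n(t):=b_n^{-1}X(\lambda_nt)$ for $t\in[0,1]^d$. Note that $L=\emptyset$ now implies $B\ne\emptyset$.

\begin{theorem}\label{func}
Assume {\rm(G)} and {\rm(M)}.
\begin{itemize}
\item[(i)] Suppose that $L=\emptyset$, and that $\alpha H>1$ or $M$ is Gaussian. Then for large $n$ the $Z_n$ have continuous modifications, and these converge in law in $C([0,1]^d)$ to $\Upsilon_{S,B}(c\,\cdot)$.
\item[(ii)] Suppose that $L\ne\emptyset$, or that $L=\emptyset$, $\alpha<2$ and $\alpha H\le1$. Then $\Upsilon_{S,B}(c\,\cdot)$ has no continuous modification on $[0,1]^d$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $s=|h^B|^{1/Q_B}$ in Lemma~\ref{dyadic}, with $J=S$ in \eqref{low} and $J=D$ in \eqref{high}. This gives $\|\Delta_hg\|_\alpha\le C|h^S||h^B|^H$ for small $h$. So the increment $Z_n(R)$ over a box $R\subset[0,1]^d$ has a kernel of norm at most $C|R|^H$, where $|R|$ is the volume. By \eqref{tail}, or by Gaussian moment bounds, there is $p$ with $pH>1$ such that
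\[
\P(|Z_n(R)|>x)\le Cx^{-p}|R|^{pH}
\]
uniformly in large $n$.

We conclude by the usual chaining over rectangles, cf.\ \cite{BW}. Choose $\epsilon>0$ with $p(H-\epsilon)>1$. The sum of $|R|^{p(H-\epsilon)}$ over all products $R$ of dyadic intervals is finite. So the variables $\xi_n:=\sup_R|Z_n(R)|/|R|^\epsilon$, with the supremum over these $R$, are tight. An interval with dyadic endpoints is a disjoint union of dyadic intervals with at most two of each length. Hence $|Z_n(R)|\le C\xi_n|R|^\epsilon$ for all boxes with dyadic corners. Since $Z_n$ vanishes on the coordinate hyperplanes and is stochastically continuous, this gives H\"older continuous modifications and tightness. Theorem~\ref{main} identifies the limit.

\smallskip
(ii) Let $i\in L$, and let $t,t'\in\R^d_+$ differ only in the $i$th coordinate. By \eqref{Ups}, $\Upsilon_{S,B}(t')-\Upsilon_{S,B}(t)$ has a non-degenerate law that does not depend on $t_i'\neq t_i$. So the limit is not even stochastically continuous.

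In the second case we show that the jumps obstruct continuity, in the spirit of \cite[Ch.~10]{ST}. Suppose that $Y$ has a continuous modification on $\prod_{i\in B}[0,c_i]$. For small $s$, this box contains at least $C^{-1}s^{-Q_B}$ cells $\delta_s(j+[0,1]^B)$, $j\in\Z^B$. Let $\zeta_s$ be the vector of rectangular increments of $Y$ over these cells. By uniform continuity, $\|\zeta_s\|_\infty\to0$ in probability as $s\to0$.

The coordinates of $\zeta_s$ have kernels $f_j(u)=s^{\chi-Q_S}F_{\1}(j-\delta_{1/s}u)$. Choose a half-open unit cube $A_0\subset\R^B$ such that $\int_A|F_\1|^\alpha>0$ for $A:=A_0\times\R^S$. The sets $\{u:j-\delta_{1/s}u\in A\}$ are disjoint. So the L\'evy measure $\nu_s$ of $\zeta_s$ satisfies
\[
\nu_s(\|x\|_\infty>1)={\rm const}\int\max_j|f_j|^\alpha\ge C^{-1}s^{-Q_B}s^{\alpha(\kappa-Q_S)}=C^{-1}s^{Q_B(\alpha H-1)}\ge C^{-1}.
\]

For independent symmetric random vectors, L\'evy's inequality states that $\P(\max_k\|\xi_k\|>1)\le2\P(\|\sum_k\xi_k\|>1)$; see \cite[Prop.~2.3]{LT}. Let $\zeta_s'$ be an independent copy of $\zeta_s$. Apply the inequality to the Poisson jumps of norm above $1$ of $\zeta_s-\zeta_s'$, together with the remainder, conditionally on the number of these jumps. This gives
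\[
\P(\|\zeta_s-\zeta_s'\|_\infty>1)\ge\tfrac12\big(1-\e^{-2\nu_s(\|x\|_\infty>1)}\big).
\]
The right side is bounded away from $0$, a contradiction.
\end{proof}

\section{Concluding comments}\label{s8}

\noi1. The range $0<\kappa\le Q$ is the natural one. For $\kappa\le0$, the kernel $g_0$ is not $\alpha$-integrable at the origin. For $\kappa>Q$, \eqref{low} with $J=D$ shows that the singularity contributes nothing in the limit. If in that case $\Delta_hg/h^D\to\partial_Dg$ in $L_\alpha$ away from the origin, then the same holds on $\R^d$. For every shape of the boxes the limit is then $t^D\int\partial_Dg(-u)M(\d u)$, as in \cite[Prop.~5]{PS}.

\medskip
\noi2. Random volatility, also suggested in \cite[Sec.~7]{PS}, is easy to include. Replace $M(\d u)$ by $\varsigma(u)M(\d u)$, where $\varsigma$ is a bounded measurable RF, independent of $M$ and continuous at the base point $t_0$. The normalized kernels are bounded in $L_\alpha$ and concentrate at $t_0$. Conditioning on $\varsigma$ and using \eqref{tail}, we see that the limits in Theorems~\ref{main} and \ref{operator} are multiplied by the independent factor $\varsigma(t_0)$.

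\medskip
\noi3. Theorem~\ref{func} does not cover $\kappa=Q$. It also leaves undecided the case where $\alpha=2$, $M$ has jumps, $L=\emptyset$ and $H\le1/2$. We have not considered slowly varying factors in $\psi$, or kernels that are singular along coordinate subspaces.

\end{document}
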